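\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\lambda}

\title{Optimal packings of tight Hamilton cycles\\ in sparse random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for every $k\ge 3$ there is a constant $C$ such that, for $\log^C n/n\le p\le \log^{-C}n$, the random $k$-uniform hypergraph $H\sim H_k(n,p)$ asymptotically almost surely has $\lfloor \delta(H)/k\rfloor$ edge-disjoint tight Hamilton cycles, where $\delta(H)$ is its minimum vertex degree. The number of cycles is best possible, and the lower bound on $p$ is within a polylogarithmic factor of the threshold for a single cycle.
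\end{abstract}

\section{Introduction}

A graph $G$ has at most $\lfloor\delta(G)/2\rfloor$ edge-disjoint Hamilton cycles. Frieze and Krivelevich~\cite{FK08} conjectured that $G(n,p)$ attains this bound asymptotically almost surely (a.a.s.), whatever the value of $p$. This was proved by Krivelevich and Samotij~\cite{KS} for $\log n/n\le p\le n^{-1+\varepsilon}$, by Knox, K\"uhn and Osthus~\cite{KKO} for $\log^{50}n/n\le p\le 1-n^{-1/4}\log^9n$, and by K\"uhn and Osthus~\cite{KO14} in the remaining dense range. Ferber and Mond~\cite{FM} obtained the directed analogue for $p\ge\log^{15}n/n$.

Much less is known for hypergraphs. Let $H_k(n,p)$ be the random $k$-uniform hypergraph ($k$-graph) on $n$ vertices in which each $k$-set is an edge independently with probability $p$. A \emph{tight Hamilton cycle} is a cyclic ordering of the vertices in which any $k$ consecutive vertices form an edge. For $k\ge3$, such a cycle appears at $p\sim e/n$, by results of Dudek and Frieze~\cite{DF} and of Narayanan and Schacht~\cite{NS}. It has $k$ edges at each vertex, which suggests the following question.

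\begin{question}\label{q}
For which $p$ does $H\sim H_k(n,p)$ a.a.s.\ contain $\lfloor\delta(H)/k\rfloor$ edge-disjoint tight Hamilton cycles, where $\delta(H)$ is the minimum vertex degree?
\end{question}

The earlier results that we know of are approximate. Frieze, Krivelevich and Loh~\cite{FKL} (for $k=3$) and Bal and Frieze~\cite{BF} (for all $k$) covered almost all edges by edge-disjoint tight Hamilton cycles when $p\ge n^{-c}$, for a small $c=c(k)>0$ and under divisibility assumptions on $n$. Joos, K\"uhn and Sch\"ulke~\cite{JKS} proved an asymptotically optimal packing theorem for dense hypergraphs. For cycles whose consecutive edges overlap less, see~\cite{FK12,FLMN}. The case $p=1$ of Question~\ref{q} includes the conjecture of Bailey and Stevens~\cite{BS} for large $n$; see also the recent work of Cheng, Glock and Lane~\cite{CGL}.

In this paper we obtain the exact number of cycles, almost down to the threshold.

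\begin{thm}\label{thm:main}
For every $k\ge3$ there is a constant $C$ such that the following holds. If $\log^Cn/n\le p\le\log^{-C}n$ and $H\sim H_k(n,p)$, then a.a.s.\ $H$ contains $\lfloor\delta(H)/k\rfloor$ edge-disjoint tight Hamilton cycles.
\end{thm}

The theorem says nothing about $p<\log^Cn/n$ or $p>\log^{-C}n$, and we make no attempt to optimize $C$. The upper bound on $p$ is used to ensure that the edges already exposed form a sparse set.

The proofs for graphs in~\cite{KS,KKO} complete the cycles using a random reserve. Its unused edges can be thrown away, because they fit into the gap between the minimum degree and the average degree $d$. Here that gap is $O(\sqrt{d\log n})=o(n^{k-2})$, while a random $k$-graph needs degree of order $n^{k-2}$ to contain even one tight Hamilton cycle. So no useful reserve can be thrown away, and we must decompose a regular subgraph of $H$ exactly. There is also a new constraint. The cycles order the vertices of each edge, and these orderings satisfy a conservation law at every $(k-1)$-tuple. We meet this law by a global argument in which two independent random subgraphs correct each other's errors. A similar exchange lets us combine absorption with threshold theorems that require fresh randomness.

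Several ingredients come from earlier work. The conservation law is a form of the residual digraph of Piga and Sanhueza-Matamala~\cite{PS}. The recursive splitting in Lemma~\ref{lem:lines} follows the approach of Keevash~\cite{Ke} and of Jain and Pham~\cite{JP} to the threshold for Latin squares. Our absorber plays the role of the robustly decomposable graph of K\"uhn and Osthus~\cite{KO13}. Its design is influenced by the omni-absorbers and fake edges of Delcourt and Postle~\cite{DP}, and it uses Montgomery's robustly matchable graphs~\cite{Mo}. Passing from a spread distribution on vertex embeddings to one on edge sets is an idea from~\cite{PSSS,KMP}.

Section~\ref{sec:prelim} collects notation and auxiliary results. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, which opens with an outline.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We fix $k\ge3$ and a set $V$ of $n$ vertices, with $n$ large, and write $\la=\log n$. Constants in $O(\cdot)$ depend only on $k$, and $\tO(f)$ means $f\la^{O(1)}$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $n^{-\omega(1)}$. We take union bounds over polynomially many such events, and use the inequalities of Chernoff, Hoeffding and McDiarmid, without further comment. Inessential roundings are omitted. For a $k$-graph $G$, let $\Delta(G)$ be the largest number of edges containing a common $(k-1)$-set. The word \emph{degree} refers to single vertices, and all paths and cycles are tight.

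A \emph{tuple} is a sequence $T$ of $k-1$ distinct vertices, and $\bar T$ is its reverse. An \emph{orientation} of a $k$-set is an ordering taken up to reversal; the two orderings are its \emph{directions}. A path or cycle is \emph{oriented} by the order of its vertices. Consider the abelian group generated by symbols $[T]$ subject to $[\bar T]=-[T]$. The \emph{boundary} of an oriented edge is
\[
\partial(v_1,\dots,v_k)=[v_2,\dots,v_k]-[v_1,\dots,v_{k-1}],
\]
which does not depend on the direction. We extend $\partial$ and degrees linearly to integer combinations of oriented edges, and write $\|\cdot\|$ for the largest absolute value of a coefficient. Let $d_G(T)$ count the edges of $G$ having a direction that starts with $T$. The coefficient of $[T]$ in $\partial G$ is then $d_G(\bar T)-d_G(T)$. We call $G$ \emph{balanced} if $\partial G=0$. Oriented cycles are balanced.

\begin{lemma}\label{lem:basic}
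\begin{enumerate}[(i)]
\item The boundary determines all degrees modulo $k$.
\item The edges of a balanced $k$-graph can be directed so that each tuple starts as many edges as it ends. Every vertex then occupies each of the $k$ positions equally often.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $[u_1,\dots,u_{k-1}]\mapsto\sum_j ju_j\in(\mathbb Z/k)^V$ is well defined and sends $\partial e$ to $-\sum_{v\in e}v$. This gives (i). For (ii), pair the edges counted by $d_G(T)$ with those counted by $d_G(\bar T)$, and direct the edges along the resulting closed trails. Summing over the tuples with $v$ in position $j$ shows that $v$ occupies positions $j$ and $j+1$ equally often.
\end{proof}

\subsection{Sprinkles and matchings}

Given a $k$-graph $\Phi$, a \emph{$q$-sprinkle off $\Phi$} contains each $k$-set outside $\Phi$ independently with probability $q$, with a uniformly random orientation. If $qn\ge\la^2$, then w.v.h.p.\ it satisfies $\Delta\le2qn$. Suppose that we split it randomly into $t$ parts. Each part is a $(q/t)$-sprinkle off $\Phi$. Conditionally on some other parts, it still contains a $(q/t)$-sprinkle off the union of $\Phi$ and those parts.

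A random set $A$ is \emph{$\kappa$-spread} if $P(F\subseteq A)\le\kappa^{|F|}$ for every $F$. The theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} gives an absolute constant $K$ with the following property. If a family of subsets of an $N$-set, $N\ge2$, supports a $\kappa$-spread distribution, then a binomial random subset of density $K\kappa\log N$ contains a member with probability at least $1/2$.

\begin{lemma}\label{lem:spread}
If a family $\cF$ of oriented $k$-graphs edge-disjoint from $\Phi$ supports a $\kappa$-spread distribution and $q\ge\kappa\la^4$, then w.v.h.p.\ a $q$-sprinkle off $\Phi$ contains a member of $\cF$.
\end{lemma}
\begin{proof}
First include each oriented edge independently with probability $q'=2q/k!$. This contains $\la^2$ independent trials of the theorem above, so it succeeds w.v.h.p. Now pass to the sprinkle one $k$-set at a time. A member of $\cF$ uses at most one orientation of each $k$-set. If $j$ orientations of the current $k$-set would complete a member, the chance of doing so changes from $1-(1-q')^j$ to $jq'$, which is no smaller.
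\end{proof}

We also use a theorem of Ehard, Glock and Joos~\cite[Theorem~1.2]{EGJ}. Let $\gamma\in(0,1)$, $r\ge2$ and $\varepsilon=\gamma/(50r^2)$, and let $L$ be large. Suppose that an $r$-uniform hypergraph has degrees at most $L$, pair degrees at most $L^{1-\gamma}$, and at most $\exp(L^{\varepsilon^2})$ edges. Take at most $\exp(L^{\varepsilon^2})$ nonnegative functions $\omega$ on its edge set $E$, each with $\omega(E)\ge L^{1+\gamma}\max\omega$. Then some matching $M$ has $\omega(M)=(1\pm L^{-\varepsilon})\omega(E)/L$ for all of them.

\begin{lemma}\label{lem:nibble}
For every $c$ there is $c'$ such that the following holds with $D_0=\la^{c'}$. Let a hypergraph have $n^{O(1)}$ edges, of sizes between $2$ and $k+1$. Let $x$ be a nonnegative weighting of its edges, with total weight at most $1$ at each vertex and at most $1/D_0$ at each pair. Given $n^{O(1)}$ nonnegative functions $\omega$ with $\sum_e x(e)\omega(e)\ge\sqrt{D_0}\max\omega$, there is a matching $M$ with $\omega(M)=(1\pm\la^{-c})\sum_ex(e)\omega(e)$ for all of them.
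\end{lemma}
\begin{proof}
Pad the edges with private vertices, and keep each edge $e$ independently with probability $D_0x(e)$. W.v.h.p.\ the degrees are at most $L=D_0+D_0^{2/3}$, the pair degrees are at most $\la^2$, and each $\omega$ has total $(1\pm D_0^{-1/3})D_0\sum x\omega$. Apply the theorem with $\gamma=1/4$.
\end{proof}

\subsection{Minimum degree of $H_k(n,p)$}

\begin{lemma}\label{lem:gap}
Let $p$ be as in Theorem~\ref{thm:main}, $d=p\binom{n-1}{k-1}$ and $\Gamma=\sqrt d/\la$. A.a.s.\ exactly one vertex has degree at most $\delta(H)+\Gamma$.
\end{lemma}
\begin{proof}
Put $\mu=p\binom{n-2}{k-2}$ and $m_v=\mu+\delta(H-v)$. Then $m_v$ is independent of $\deg v$. W.v.h.p.\ every pair of vertices lies in $\mu\pm\Gamma/2$ edges, and in that case $|m_v-\min_{u\ne v}\deg u|\le\Gamma/2$ for all $v$.

Within $5\sqrt{d\la}$ of $d$, consecutive probabilities of the binomial variable $\deg v$ have ratio $1+O(\sqrt{\la/d})$. Since $\Gamma\sqrt{\la/d}\to0$, we get
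\[
P(\deg v\le m_v+2\Gamma)\le(1+o(1))P(\deg v\le m_v-\Gamma)+n^{-2}.
\]
W.v.h.p.\ the event on the right holds for at most one $v$, and the event on the left holds for every $v$ with $\deg v\le\delta(H)+\Gamma$. So the expected number of such vertices is at most $1+o(1)$. There is always at least one.
\end{proof}

\subsection{Embedding templates}

We shall consider $k$-graphs, with repeated edges allowed, whose elements are vertices of $V$ and \emph{variables}. Such a $k$-graph is \emph{$\Delta$-bounded} if every $T\subseteq V$ with $0\le|T|\le k-1$ lies in at most $\Delta n^{k-1-|T|}$ edges. Let $0<\sigma\le1$, with $1/\sigma$ at most a fixed power of $\la$.

\begin{lemma}\label{lem:subst}
Consider a $\Delta$-bounded $k$-graph, $\Delta\ge\la^2$, in which every variable lies in $O(1)$ edges. Give the variables random values in $V$ so that, for every $j$,
\begin{equation}\label{eq:vs}
P(\text{$j$ given variables take given values})\le(6/\sigma n)^j.
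\end{equation}
Then w.v.h.p.\ each $(k-1)$-set lies in the images of $O(\sigma^{-k}\Delta)$ edges.
\end{lemma}
\begin{proof}
Fix a $(k-1)$-set $S$. At most $\Delta$ edges contain $S$ from the start. For any other edge, list the ways to map $k-1$ of its elements onto $S$. The bounds~\eqref{eq:vs} for all these events sum to at most some $\mu$ of order $\sigma^{-k}\Delta$. If a sufficiently large multiple of $t=\lceil e^2\mu\rceil$ of them occur, then so do $t$ with disjoint sets of variables. This has probability at most $\mu^t/t!\le e^{-t}$.
\end{proof}

A \emph{strip} is a sequence $e_1,\dots,e_L$ of oriented edges, each containing a variable, such that:
\begin{itemize}
\item consecutive edges share $k-1$ elements, and the edges containing any given element form an interval of length at most $2k$;
\item each vertex of $V$ in the strip lies in $e_1$ or $e_L$, and lies in $e_1$ if $L<\la^2$.
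\end{itemize}
A vertex occurring at both ends of a long strip counts as two elements.

A \emph{template} is a family of strips with disjoint sets of variables, together with the following data. The variables are partitioned into \emph{pools}. A pool $P$ has a \emph{range} $X_P\subseteq V$ of size at least $\max\{|P|,\sigma n\}$, which avoids the vertices of the strips meeting $P$. At most $|X_P|/\la$ variables of $P$ lie in edges that meet $V$. Finally, each variable is in \emph{conflict} with at most $\sqrt n$ others, including those with which it shares an edge. An \emph{embedding} maps each pool injectively into its range, gives conflicting variables different values, and maps the edges to distinct $k$-sets.

\begin{lemma}\label{lem:embed}
Consider a $\Delta$-bounded template, where $\Delta\ge\la^2$ and $\max\{\Delta,\Delta(\Phi)\}\le\sigma^kn/\la$. If $q\ge\sigma^{-2k}\la^5\Delta/n$, then w.v.h.p.\ a $q$-sprinkle off $\Phi$ contains the oriented image of an embedding.
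\end{lemma}
\begin{proof}
Map the pools into their ranges by independent uniform injections. An \emph{atom} is an event prescribing the values of some variables. It \emph{touches} these variables and the corresponding pairs (pool, value). The \emph{bad} atoms are those that make two conflicting variables equal, map an edge into $\Phi$, or map two edges onto the same $k$-set, and prescribe nothing else. The probability of a bad atom is at most the product of $2/|X_P|$ over its variables. Note that for every $k$-set $f$,
\begin{equation}\label{eq:marg}
\sum_{T\subsetneq f}\Delta n^{k-1-|T|}\,k!\,(6/\sigma n)^{k-|T|}=O(\sigma^{-k}\Delta/n).
\end{equation}

Fix $x\in P$ and $v\in X_P$, and sum the probabilities of the bad atoms with $x\mapsto v$. Apart from a factor $1/|X_P|$, conflicts contribute $O(1/\sigma\sqrt n)$, and edges with at least two variables mapped into $\Phi$ contribute $O(\sigma^{-k}\Delta(\Phi)/n)$. Once an edge $e$ is mapped onto $f$, an edge sharing a variable with $e$ can be mapped onto $f$ only if it has a variable outside $e$. Such edges contribute $O(1/\sigma n)$, and the other edges contribute at most~\eqref{eq:marg}. The total is $O(1/\la)/|X_P|$. The remaining bad atoms map an edge with a single variable into $\Phi$. They contribute $O(\Delta(\Phi)/\sigma n)$ at each variable and, by the definition of a template, $O(1/\la)$ at each pair. So the bad atoms touching any given variable or pair have total probability $O(1/\la)$.

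The probability of an atom $E$ does not increase when we condition on the failure of atoms that touch nothing touched by $E$~\cite{ES,LS}. The lopsided local lemma, with weights $2P(B)$ on the bad atoms $B$, therefore applies. In its usual conditional form it gives, for an atom $E$ on $j$ variables,
\[
P(E\mid\text{no bad atom})\le P(E)\prod_{B}(1-2P(B))^{-1}\le2^jP(E),
\]
where $B$ runs over the bad atoms touching something touched by $E$. As $P(E)\le(e/\sigma n)^j$, we obtain a random embedding that avoids $\Phi$ and satisfies~\eqref{eq:vs}. By Lemma~\ref{lem:subst}, we may condition on its image $A$ having $\Delta(A)\le\Delta'=O(\sigma^{-k}\Delta)$, which at most doubles probabilities. By Lemma~\ref{lem:spread}, it suffices to show that $A$ is $O(\sigma^{-k}\Delta'/n)$-spread.

Let $F$ be a set of oriented edges; we may assume that $\Delta(F)\le\Delta'$. We sum~\eqref{eq:vs} over all ways of identifying the members of $F$ with edges of the template, which we call \emph{marked}. A strip is \emph{heavy} if it has at least $\la$ marked edges. A strip of length at least $\la^2$ that is not heavy has $6k$ consecutive unmarked edges. We cut it in the middle of these and read each half from its end of the strip. All other strips are read from $e_1$. Encode each $f\in F$ in one of two ways.

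If $f$ shares no variable with the preceding marked edge, or there is none, record its template edge and the identification of their elements. Weighting each choice by $6/\sigma n$ per variable, the total weight is at most~\eqref{eq:marg}.

Otherwise record the preceding marked edge $f'\in F$, the offset between the two, the set $I\subsetneq f$ of shared elements, and the identification. Given $I$, there are $O(\Delta'n^{k-1-|I|})$ choices. We give each the weight $(6/\sigma n)^{k-|I|}$, for a total of $O(\sigma^{-k}\Delta'/n)$. The elements outside $I$ have not appeared in earlier marked edges. They are all variables, unless $f$ is among the last $2k$ edges of a heavy strip.

The code determines the identification. The bound~\eqref{eq:vs} exceeds the product of the weights by a factor of at most $n^{2k^2}$ per heavy strip, hence by at most $e^{2k^2|F|}$ in all. This proves the required spread.
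\end{proof}

We record two special cases.

\begin{lemma}\label{lem:complete}
Let $\Delta\ge\la^2$ and $\max\{\Delta,\Delta(\Phi)\}\le n/\la^2$. For each of at most $\Delta n^{k-2}$ colours $c$, let $X_c$ be a set of at least $n/2$ vertices, and take between $1$ and $n/\la^3$ pairs $(T,T')$ of tuples disjoint from $X_c$. Suppose that each $(k-1)$-set underlies at most $\Delta$ of all these tuples. If $q\ge\la^6\Delta/n$, then w.v.h.p.\ a $q$-sprinkle off $\Phi$ contains edge-disjoint oriented paths, one from $T$ to $T'$ for each pair, such that the interiors of those of colour $c$ partition $X_c$.
\end{lemma}
\begin{proof}
Use one pool of $|X_c|$ variables for each colour, shared evenly among its paths. This is an $O(\Delta)$-bounded template with $\sigma=1/2$.
\end{proof}

Here $T$ and $T'$ may intersect. We often obtain the colours from the following greedy observation.
\begin{quote}
$(\ast)$ If every vertex lies in at most $m$ members of a family of sets of size $O(\la^2)$, then the family splits into $O(m\la^3)$ classes, each consisting of disjoint sets of total size at most $n/\la^3$.
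\end{quote}

\begin{lemma}\label{lem:degrees}
Let $\la^4\le d\le n^{k-1}$ and $\Delta(\Phi)\le n/\la^{5k+1}$. Let $(x_v)_{v\in V}$ be integers in $[0,\la^2\sqrt d]$ whose sum is divisible by $k$, all but at most one of them at least $\sqrt d/\la^2$. Then w.v.h.p.\ a $(\la^{10k+8}/n)$-sprinkle off $\Phi$ has a subgraph with degree sequence $(x_v)$.
\end{lemma}
\begin{proof}
List each $v$ consecutively $x_v$ times and deal the list cyclically into $\lceil\la^2\sqrt d\rceil$ sets. Each set has at least $n/\la^5$ elements; make it the range of a pool of the same size. Group all the variables into one-edge strips. Since $\sqrt d\le n^{k-2}$, the template is $\la^2$-bounded.
\end{proof}

\subsection{Circulations}

Let $\tau(u,w)$, for $u\ne w$, be free generators of an abelian group, and put $\tau(u,u)=0$. For $u\ne v$ and $v\ne w$, let
\[
\rho(u,v,w)=\tau(u,v)+\tau(v,w)-\tau(u,w).
\]
A digraph is \emph{Eulerian} if every node has equal in- and out-degree.

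\begin{lemma}\label{lem:cube}
Let $\cD$ be a multidigraph with $N\le n^k$ nodes and maximum degree at most $\Delta$, where $\Delta\ge\la^2$. After adding at most $N$ nodes, there is a multiset $\cT$ of triples, with each node in $O(\Delta\la^2)$ of them, such that the following holds. For every Eulerian $R\subseteq\cD$, the sum $\sum_{uw\in R}\tau(u,w)$ is a combination of the $\rho(t)$, $t\in\cT$, with coefficients in $\{0,\pm1\}$.
\end{lemma}
\begin{proof}
Identify the nodes with those of a hypercube $Q_m$. Following Valiant~\cite{Va}, join both ends of each arc to a uniformly random node by correcting coordinates in order. W.v.h.p.\ every edge of $Q_m$ lies on $O(\Delta)$ of these routes. Shorten the route of each arc $uw$ to a path $u_0\dots u_l$, and put the triples $(u_i,u_{i+1},w)$, $i\le l-2$, into $\cT$. They turn $\tau(u,w)$ into $\sum_i\tau(u_i,u_{i+1})$.

Add $O(\Delta)$ copies of $(u,v,u)$ for each edge $uv$ of $Q_m$. With these, the sum over $R$ becomes an integer circulation $f$ on the upward edges of $Q_m$, with $|f|\le M=O(\Delta)$. Also add $2M$ copies of every upward path of length two. The boundary of a square is a difference of two of the corresponding $\rho$'s. So it remains to write $f$ as an integer combination of boundaries of squares, with coefficients at most $2M$ in absolute value.

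Let $f_0,f_1$ be the restrictions of $f$ to two opposite copies of $Q_{m-1}$. Then $f_0+f_1$ is a circulation on $Q_{m-1}$. Rounding half of it by the integrality of flows, we write it as $g_0+g_1$, where the $g_i$ are integer circulations with $|g_i|\le M$. Subtract $(f_0-g_0)(e)$ times the square over each edge $e$. This leaves $g_0$ and $g_1$ on the two copies, and hence nothing between them. Now apply induction to each copy.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Outline}

We orient the edges of $H$ at random. The proof rests on three independent lemmas.

\medskip\noindent{\bf Part I.} A union of oriented Hamilton cycles is balanced, whereas $\partial H$ has coefficients of order $\sqrt{np}$. In Section~\ref{sec:balance} we show that a given small boundary can be cancelled exactly by reorienting edges of an independent sprinkle. That sprinkle has a boundary of its own, so we use two sprinkles, each cancelling the boundary of the other.

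\medskip\noindent{\bf Part II.} In Section~\ref{sec:absorber} we construct, for a given sparse $k$-graph $X$, a union of Hamilton cycles that can absorb any regular balanced subgraph of $X$. It is denser than $X$ by only a polylogarithmic factor.

\medskip\noindent{\bf Part III.} In Section~\ref{sec:cover} we show that a nearly regular, nearly balanced $k$-graph can be covered by edge-disjoint Hamilton cycles with the help of a much sparser independent sprinkle.

\medskip
The unused edges of the last sprinkle must be absorbed, so the absorber depends on that sprinkle. This dependence would prevent us from applying Part III to what remains after removing the absorber. In Section~\ref{sec:finish} we therefore split $H$ into two halves, and cover each half using a sprinkle that is absorbed by the other.

\subsection{Balancing the orientation}\label{sec:balance}

\begin{lemma}\label{lem:balance}
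Let $W$ be an integer combination of oriented edges with all degrees divisible by $k$ and $\|\partial W\|\le F$, where $F\ge\la^2$. Let $\Delta(\Phi)\le n/\la^9$ and $q\ge\la^{25}F/n$. Then w.v.h.p.\ a $q$-sprinkle $Y$ off $\Phi$ has a reorientation $Y'$ with $\partial Y'-\partial Y=-\partial W$.
\end{lemma}

We first solve the problem in the complete $k$-graph, and then replace the solution by a spread one. A \emph{flip} on a $k$-set is a difference $\partial e'-\partial e$, where $e$ and $e'$ are orderings of that set.

\begin{lemma}\label{lem:flips}
For $W$ as in Lemma~\ref{lem:balance}, $\partial W$ is a sum of flips on a multiset of $k$-sets with $\Delta=O(F\la^2)$.
\end{lemma}
\begin{proof}
We twice use the following substitution. Suppose that we have a $\Delta$-bounded $k$-graph with each variable in $O(1)$ edges. Give the variables values one at a time, uniformly at random subject to keeping the elements of every edge distinct. By Lemma~\ref{lem:subst}, some outcome has every $(k-1)$-set in $O(\Delta)$ edges. Any identity between the boundaries of orderings of these edges and tuples in $V$ is preserved.

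Write $\partial W=\sum_i[T_i]$ without cancellation. The number of terms is even, so we can pair them. For a pair $T,T'$, the path consisting of $\bar T$, then $k-1$ new variables, then $T'$, has boundary $[T]+[T']$. Substituting, we obtain an oriented multigraph $z$ on $V$ with $\partial z=\partial W$ and $\Delta(z)=O(F)$. Its degrees are divisible by $k$, by Lemma~\ref{lem:basic}.

Now allow variables again, and write $\alpha\equiv\beta$ if $\alpha-\beta$ is a sum of $O(1)$ flips. Order each $k$-set arbitrarily, and put $t(x,y;A)=\partial(A\cup x)-\partial(A\cup y)$ for a $(k-1)$-set $A$ avoiding $x$ and $y$. The boundary of the path $u_1\dots u_{k-1}\,x\,u_k\dots u_{2k-2}$ does not depend on $x$. Hence
\begin{equation}\label{eq:token}
\sum_{i=1}^k t\bigl(x,y;\{u_i,\dots,u_{i+k-2}\}\bigr)\equiv0.
\end{equation}
Only the first term involves $u_1$. So $t(x,y;A)\equiv t(x,y;A')$ when $A$ and $A'$ differ in one element, and hence for all $A$ and $A'$, by passing through a set of new variables. We write $t(x,y)$ when $A$ consists of new variables. Then~\eqref{eq:token} and the definition give
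\begin{equation}\label{eq:rel}
k\,t(x,y)\equiv0\qquad\text{and}\qquad t(x,y)+t(y,w)\equiv t(x,w).
\end{equation}
For a new variable $o$, put $\theta(e)=\partial e-\sum_{v\in e}t(v,o)$. Up to $\equiv$, this does not change when one element of $e$ is replaced by a new variable. So it has the same value $\theta$ on $e$ as on all $k$-sets of new variables. Summing over cycles of new variables of lengths $2k$ and $2k+1$ gives $2k\theta\equiv(2k+1)\theta\equiv0$. Thus $\theta\equiv0$, and for $e=(v_1,\dots,v_k)$,
\begin{equation}\label{eq:edge}
\partial e\equiv\sum_{j=2}^kt(v_j,v_1).
\end{equation}
The flips used in~\eqref{eq:edge} meet $V$ in subsets of $e$. Those used in~\eqref{eq:rel}, or to compare two copies of $t(x,y)$, meet $V$ in at most one vertex.

Apply~\eqref{eq:edge} to every edge of $z$, and form the multidigraph with the arcs $v_jv_1$. Its degrees are $O(Fn^{k-2})$, and in- and out-degrees agree modulo $k$. Adding bundles of $k$ parallel arcs, which cost $O(1)$ flips each by~\eqref{eq:rel}, we make it Eulerian with degrees still $O(Fn^{k-2})$. Apply Lemma~\ref{lem:cube}, identifying the added nodes with distinct vertices of $V$. The sum of $t$ over all arcs is then cancelled by copies of the second relation in~\eqref{eq:rel}, with each vertex involved $O(Fn^{k-2}\la^2)$ times. We use new variables for each relation and for each cancellation of two equal terms. The flipped sets form an $O(F\la^2)$-bounded $k$-graph with each variable in $O(1)$ edges, and a second substitution finishes the proof.
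\end{proof}

A \emph{line} in a product of three sets is obtained by fixing two coordinates.

\begin{lemma}\label{lem:lines}
Let $|U_1|=|U_2|=m=\lfloor n/k\rfloor$ and $|U_3|=s=2^h$, where $m/(2\la^8)<s\le m/\la^8$. Suppose that at most $s/2$ triples on each line of $U_1\times U_2\times U_3$ are forbidden. Let $z$ be a $\{0,1\}$-valued function on the triples with all line sums at most $1$. Then there is a random $\{0,\pm1\}$-valued function $z'$ that vanishes on the forbidden triples, has the same line sums as $z$, and takes $j$ prescribed nonzero values with probability at most $(30/s)^j$.
\end{lemma}
\begin{proof}
For $(a,b)\in U_1\times U_2$, take an arc $a\to b$, and also take $b\to a$ if $\sum_cz(a,b,c)=0$. We shall give each arc a colour $c\in U_3$ with $(a,b,c)$ not forbidden. In colour $c$, we want net outflow $\sum_bz(a,b,c)$ at $a$ and $-\sum_az(a,b,c)$ at $b$. Letting $z'(a,b,c)$ be the net flow of colour $c$ from $a$ to $b$ then gives the right line sums.

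Make the colours the leaves of a complete binary tree, and identify each node with its set $S$ of leaves. The \emph{target} of a vertex at $S$ is the sum of its desired outflows over $c\in S$. Targets have absolute value at most $|S|$ and sum to zero over the vertices. All arcs start at the root, where the targets are met. We send them down the tree so that the targets are met at every node.

Let $w_\alpha(S)$ and $f_\alpha(S)$ count the allowed and the forbidden colours in $S$ for the arc $\alpha$. Independently at each internal node $S$ with $w_\alpha(S)>0$, the arc \emph{chooses} the child $S_i$ with probability $w_\alpha(S_i)/w_\alpha(S)$. It is \emph{good} at $S$ if $w_\alpha(S_i)\ge|S_i|/2$ for both children. In that case it is independently declared \emph{free} at $S$ with probability $1/h$. Arcs will follow their choices, except possibly where they are free.

Call $\alpha$ \emph{possible} at $S$ if at every ancestor it is free or chooses the child towards $S$. Call it \emph{certain} at $S$ if at every ancestor it is not free and chooses that child. A good arc chooses each child with probability at least $1/3$, so
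\[
P(\text{possible})\le\Bigl(1+\frac2h\Bigr)^h\frac{w_\alpha(S)}{w_\alpha(U_3)}\le\frac{15|S|}s,\qquad P(\text{certain})\ge\frac{w_\alpha(S)}{4s}.
\]

Fix $S$, and put $D_S=m|S|/s\ge\la^8|S|$. For each vertex $u$ we have $\sum_{\alpha\ni u}f_\alpha(S)\le s|S|$. So w.v.h.p.\ there are $O(D_S)$ possible arcs at $u$, and the sum of $f_\alpha(S)/|S|$ over them is $O(|S|+\la^2)$. The choice of $\alpha$ at $S$ has bias at most $f_\alpha(S)/|S|$, and these choices are independent of which arcs arrive at $S$. Hence, if the targets are met at $S$, then w.v.h.p.\ the arriving arcs that choose $S_0$ miss every target at $S_0$ by
\[
O\bigl(|S|+\la^2+\la\sqrt{D_S}\bigr)=O(D_S/\la^3).
\]

Let $G_S$ consist of the arcs that are certain and free at $S$ and choose $S_1$. At each vertex, all but $3s$ of the $m$ pairs carry two arcs that are good at $S$. Each such arc lies in $G_S$ independently with probability at least $|S|/(24hs)$. A set $U$ of at most $m$ vertices is joined to its complement by at least $m|U|/2-3s|U|\ge m|U|/3$ such pairs. Thus w.v.h.p., for all such $U$, at least $|U|D_S/(144h)$ arcs of $G_S$ leave $U$, and at least as many enter it. By the max-flow min-cut theorem, some subset of $G_S$ has exactly the missing net outflows. We send these arcs to $S_0$ instead, which meets the targets at both children.

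The process succeeds w.v.h.p., and we condition on its success. Distinct nonzero values of $z'$ require distinct specified arcs to be possible at specified leaves. These events are independent and have probability at most $15/s$ each.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
For a transposition $g=(1\,j)$ of positions and an ordered edge $x$, let $\varphi_g(x)=\partial(gx)-\partial x$. These transpositions generate $S_k$. So by Lemma~\ref{lem:flips}, $-\partial W$ is a sum of terms $\varphi_g(x)$ in which each $(k-1)$-set occurs $O(F\la^2)$ times. We omit any $g$ for which $gx$ is the reverse of $x$, since then $\varphi_g=0$.

Each of the four tuples in $\varphi_g(x)$ is a function of $x$ with one of the coordinates $1$, $j$, $k$ deleted. Fix three coordinates that include these. A \emph{box} is a product of $k$ disjoint subsets of $V$, of size $s$ in one of these three coordinates and of size $m$ in all others, with $m$ and $s$ as in Lemma~\ref{lem:lines}. For each $g$, some $\la^{10}$ boxes cover all ordered edges, as a random choice shows. Greedily split our terms into $O(F\la^{12})$ classes, so that the terms of a class have the same $g$, lie in one box, and pairwise share at most $k-2$ vertices. Give each class its own part of $Y$.

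Fix a class and the values of the other $k-3$ coordinates. Let $z$ be the indicator function of the corresponding terms, forbid the edges of $\Phi$, and take $z'$ from Lemma~\ref{lem:lines}. As the line sums agree,
\[
\sum_xz'(x)\varphi_g(x)=\sum_xz(x)\varphi_g(x).
\]
Consider the oriented $k$-graph containing $x$ when $z'(x)=1$ and $gx$ when $z'(x)=-1$. Applying $g$ to all its edges changes its boundary by this sum. It is $O(\la^8/n)$-spread, so by Lemma~\ref{lem:spread} our part of $Y$ w.v.h.p.\ contains such a $k$-graph. Different classes, and different values of the other coordinates, use different edges. We can therefore make all the changes at once.
\end{proof}

\subsection{Constructing the absorber}\label{sec:absorber}

\begin{lemma}\label{lem:absorber}
There is a constant $a=a(k)$ with the following property. Let $X\subseteq\Phi$ and $\Delta(X)\le\Delta$, where $\Delta\ge\la^2$ and $\max\{\Delta,\Delta(\Phi)\}\le n/\la^a$. W.v.h.p.\ a $(\la^a\Delta/n)$-sprinkle off $\Phi$ contains a union $\cA$ of edge-disjoint oriented Hamilton cycles such that, for every regular $R\subseteq X$ that has a balanced orientation, $\cA\cup R$ decomposes into Hamilton cycles.
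\end{lemma}

We need Montgomery's lemma~\cite[Lemma~10.7]{Mo}. For all large $m$ there is a bipartite graph of maximum degree at most $100$, with classes $U_0$ and $U_1\cup U_2$, where $|U_0|=3m$ and $|U_1|=|U_2|=2m$, such that $U_0$ has a perfect matching to $U_1\cup U'$ for every $m$-subset $U'\subseteq U_2$.

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
We expose five parts of the sprinkle in turn, each of density $\tO(\Delta/n)$.

Let $r_0=\Delta n^{k-2}$. Apply Lemma~\ref{lem:complete} to $r_0$ evenly distributed pairs $(T,T)$, one per colour. This gives oriented Hamilton cycles $N_1,\dots,N_{r_0}$ in the first part. Let $X^+$ be their union with $X$, and put $\Delta_1=\max\{\Delta(X^+),\la^2\}=\tO(\Delta)$. Call $R\subseteq X^+$ \emph{admissible} if it is $kr_0$-regular and has a balanced orientation.

We shall find $\cA_0$ such that $\cA_0\cup R$ decomposes into Hamilton cycles for every admissible $R$, in a way that follows the orientation of $\cA_0$ and any given balanced orientation of $R$. Then $\cA=\cA_0\cup N_1\cup\dots\cup N_{r_0}$ is as required. Indeed, if $R\subseteq X$ is balanced and regular, then its degree is $kr$ for some $r\le r_0$, and $R\cup N_{r+1}\cup\dots\cup N_{r_0}$ is admissible.

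\medskip\noindent{\bf Step 1: Machines.}
A \emph{stub} is a name for a tuple. Most stubs receive their values only in Step~4. A \emph{link} $xy$ between two stubs stands for a path that starts with $x$ and ends with $\bar y$. A \emph{tie} stands for a path that starts with $\bar x$ and ends with $y$. Both notions are symmetric, and alternating links and ties concatenate to a path. A \emph{connector} is a link realized with no interior vertices, so it has $k-1$ edges.

A \emph{machine} has some stubs and possibly some single vertices, which must all be disjoint. Its stubs are partitioned into pairs, each of which is a tie or a \emph{track}. In each of its states it \emph{demands} certain \emph{items}, which are links and single vertices. In every state, the links and ties will form paths that join the two stubs of each track and visit all the stubs. For example, a \emph{switch} has four stubs and two states, which demand two of the three pairings of the stubs. The third pairing gives its tie and its track.

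A \emph{word} is an ordering of an edge of $X^+$, or one of $\Delta_1$ copies of a tuple. It has a first tuple $T$ and a last tuple $T'$, which coincide for the shorter words. Apply Lemma~\ref{lem:cube} to the digraph on the tuples that has an arc $TT'$ for each longer word. For every node $u$, introduce two \emph{hub} stubs $a_u$ and $b_u$. For every word $\omega$, introduce stubs $s$ and $s'$, and three machines with the following demands.
\[
\begin{array}{c|c|c}
&\omega\text{ active}&\omega\text{ inactive}\\\hline
\text{first}&s\bar T,\ \ T's'&ss',\ \ \text{the vertices of }\omega\\
\text{second}&sb_{T'},\ \ \bar Ta_T&s\bar T,\ \ a_Tb_{T'}\\
\text{third}&ss',\ \ T'b_{T'}&sb_{T'},\ \ T's'
\end{array}
\]
The second and third machines are switches. The links $s\bar T$ and $T's'$ will be connectors, and each is demanded exactly once in either state. The first machine is special. It consists of the track $ss'$ and the vertices of $\omega$. When active, it joins $s$ to $s'$ by the path $s\,\omega\,\overline{s'}$. This path consists of the two connectors and, if $\omega$ has length $k$, the edge $\omega$ itself.

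Finally, for each $(u,v,w)\in\cT$, take two switches between $\{a_ub_w,a_vb_v\}$ and $\{a_ub_v,a_vb_w\}$, with opposite default states. If we read $\tau(u,w)$ as $a_ub_w-a_ub_u$, these let us add $\pm\rho(u,v,w)$ to the total demand.

\begin{claim}\label{cl:demand}
For each admissible $R$, we can choose states so that the active longer words are a direction of each edge of $R$, and the total demand for every item does not depend on $R$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:demand}]
Direct $R$ as in Lemma~\ref{lem:basic}, and let $t(T)$ be the number of its edges starting with $T$. Activate these edges and $\Delta_1-t(T)$ copies of each tuple $T$. Activating $\omega$ changes the total demand by
\[
\bar Ta_T+T'b_{T'}-a_Tb_{T'}-\sum_{v\in\omega}v.
\]
Each tuple is first in exactly $\Delta_1$ active words, and last in exactly $\Delta_1$. Each vertex $v$ lies in
\[
kr_0+\sum_{T\ni v}\Delta_1-(k-1)r_0
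\]
active words, which does not depend on $R$. So the total demand is a constant minus $\sum_{\omega\in R}\tau(T,T')$. By Lemma~\ref{lem:cube}, the remaining switches can cancel this sum.
\end{proof}

\noindent{\bf Step 2: Objects.}
Consider an item other than the connectors $s\bar T$ and $T's'$. Suppose that $m_1$ machines may demand it, and that its total demand is $m_0$. Take Montgomery's graph with $m\ge m_1$ and $m=O(m_1)$. Identify $m_1$ vertices of $U_2$ with these machines. Turn $m-m_0$ other vertices of $U_2$, and all of $U_1$, into \emph{dummy} machines that always demand the item, and delete the rest of $U_2$. A dummy machine consists of a track $xy$ if the item is a link $xy$, and of the vertex otherwise.

Call the vertices of $U_0$ \emph{objects}. For each admissible $R$, the objects can be matched perfectly to the machines demanding the item. Each object is adjacent to at most $100$ machines, and each machine to $O(1)$ objects. Each hub stub and each tuple $T$ is a stub of $\tO(\Delta)$ machines, and each vertex has $\tO(\Delta n^{k-2})$ objects and is a single vertex of $\tO(\Delta n^{k-2})$ machines.

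\medskip\noindent{\bf Step 3: Ladders.}
We now build each object so that it can serve any adjacent machine, with all its edges used in every case.

For even $l$, an \emph{$l$-ladder} from $x$ to $y$ has new stubs $z_1,\dots,z_{2l}$, \emph{odd} links $xz_1,z_2z_3,\dots,z_{2l}y$, and \emph{even} links $z_1z_2,\dots,z_{2l-1}z_{2l}$. To \emph{attach} it to a machine containing $x$ and $y$, we add these stubs, the ties $z_{2i-1}z_{2i+2}$ for $1\le i<l$, and the track $z_2z_{2l-1}$. With the even links we get the path $z_2,z_1,z_4,z_3,\dots,z_{2l},z_{2l-1}$. With the odd links, as $l$ is even, we get the two paths
\[
x,z_1,z_4,z_5,z_8,\dots,z_{2l},y\qquad\text{and}\qquad z_2,z_3,z_6,z_7,\dots,z_{2l-1}.
\]
Both choices visit all the new stubs and join the new track. The odd links also supply the link $xy$.

A \emph{long ladder} has $l=2\lceil\la^2\rceil$, all its links are connectors, and it is attached to two machines. One of them takes the odd links and the other takes the even links. Thus it supplies $xy$ to whichever of the two we choose, and all its edges are used.

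Let an object be adjacent to the machines $M_1,\dots,M_t$.
\begin{itemize}
\item If its item is a link $xy$, attach one $2$-ladder from $x$ to $y$ to all these machines, with connectors as its odd links. For each of its two even links and each $j<t$, add a long ladder that can supply this link to $M_j$ or $M_{j+1}$.
\item If its item is a vertex $v$, add one new track $z_1z_2$ to all these machines, and take the path $z_1\,v\,\bar z_2$. For each $j<t$, add a long ladder that can supply $z_1z_2$ to $M_j$ or $M_{j+1}$.
\end{itemize}
When the object is matched to $M_i$, this machine takes the three connectors, or the path through $v$. The $j$th long ladders supply $M_j$ if $j<i$, and $M_{j+1}$ if $j\ge i$.

Every machine now has $O(\la^2)$ stubs. For each admissible $R$, the paths given to a machine, together with its ties, join the two stubs of each of its tracks and cover each of its vertices exactly once. Every edge of $R$, of a connector, or of a path $z_1\,v\,\bar z_2$ is used exactly once.

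\medskip\noindent{\bf Step 4: Embedding.}
Choose the hub stubs greedily. Each must avoid the $\tO(\Delta)$ vertices of the tuples and earlier hub stubs that share a machine with it. Always taking a least used $(k-1)$-set, we use each set $O(1)$ times.

The entries of all other stubs are variables. We embed them in three rounds, using Lemma~\ref{lem:embed} and a new part of the sprinkle each time. First come the connectors $s\bar T$ and $T's'$. Next come the connectors of the $2$-ladders and the paths $z_1\,v\,\bar z_2$. Last come the long ladders. Each of these is a strip. In a long ladder, consecutive connectors meet in edges that share a whole stub, and the $j$th entry of that stub lies in $2j$ consecutive edges.

Every variable forms its own pool and belongs to $O(1)$ machines. Its range excludes the known vertices of those machines, and it conflicts with their other variables. Every stub embedded in this way belongs to $O(1)$ machines and strips, and lies in an edge of a part of the sprinkle with $\Delta(\cdot)=\tO(\Delta)$. So, throughout, each $(k-1)$-set serves as a stub $\tO(\Delta)$ times, and all three templates are $\tO(\Delta)$-bounded.

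Every vertex now lies in $\tO(\Delta n^{k-2})$ machines. By $(\ast)$, we can divide the machines into $\tO(\Delta n^{k-2})$ colours, each consisting of disjoint machines with at most $n/\la^3$ vertices in total. Within each colour, join all the tracks cyclically by further ties. By Lemma~\ref{lem:complete}, the last part of the sprinkle realizes all ties by paths that cover the remaining vertices in each colour.

Let $\cA_0$ consist of all edges found in this step. For any admissible $R$, each colour forms a Hamilton cycle. These cycles decompose $\cA_0\cup R$ and follow the orientations.
\end{proof}

\subsection{Covering a nearly balanced hypergraph}\label{sec:cover}

\begin{lemma}\label{lem:cover}
For every $b>0$ there is $C$ such that the following holds. Let $D\ge\la^C$ and $\max\{D,\Delta(\Phi)\}\le n/\la^C$. Let $B\subseteq\Phi$ be an oriented $k$-graph with
\[
\Delta(B)\le D,\qquad\|\partial B\|\le D^{2/3},\qquad d_B(T)\ge D/(2k!)\ \text{ for all }T,
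\]
whose degrees agree up to a factor $1+D^{-1/3}$. Then w.v.h.p.\ a $(D/n\la^b)$-sprinkle $Z$ off $\Phi$ has a subgraph $Z'$ such that $B\cup Z'$ decomposes into oriented Hamilton cycles.
\end{lemma}
\begin{proof}
Put
\[
\sigma=\la^{-b-12},\quad I=\sigma^{-k}\la^3,\quad M=\sigma^{-2k-1},\quad\eta=M^{-3},\quad G=M^{k+7}.
\]
Take $D_0$ from Lemma~\ref{lem:nibble} so that the error there is at most $\eta$, and let $C$ be sufficiently large.

For $i\le I$, let $X_i$ be a binomial random subset of $V$ of density $\sigma$. For $g\le G$, partition $V\setminus X_i$ randomly into \emph{layers} $1,\dots,M$. A directed edge \emph{fits $(i,g)$ at time $t$} if its vertices lie in layers $t,\dots,t+k-1$, in this order. W.v.h.p.\ the sets $X_i$ and the layers have their expected sizes up to a factor $1\pm\eta$. Moreover, every $k$-set lies inside at most $2\sigma^kI$ of the sets $X_i$ and meets at most $2k\sigma I$ of them. A directed edge avoiding $X_i$ fits $(1\pm\eta)GM^{-k}$ pairs $(i,g)$ at each time $t\le M-k+1$.

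Each edge of $B$ picks a uniformly random $i$. It is \emph{rejected} if it meets $X_i$. Otherwise it joins $B_{i,g}$, for a uniformly random $g$ such that one of its directions fits $(i,g)$. So a fitting edge joins $B_{i,g}$ with probability $(1\pm2\eta)\pi$, where $\pi=M^k/(2IG(M-k+1))$.

The argument of Lemma~\ref{lem:basic}(ii) shows that each vertex $v$ occupies each position in $(1\pm\eta)2\deg_B(v)/k$ directions of edges of $B$. Any two vertices lie in at most $Dn^{k-3}$ common edges. By concentration, first for the layers and then for the choices of the edges, we may assume the following for some integer $r$ with $Gr=O(Dn^{k-2}/I)$.
\begin{enumerate}[(a)]
\item In $B_{i,g}$, a tuple $T$ in consecutive layers starts $(1\pm O(\eta))d_B(T)\pi(1-\sigma)/M$ edges, unless it reaches layer $M$. It ends the same number up to a factor $1\pm O(\eta)$, unless it begins in layer $1$. These numbers exceed $D_0$.
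\item In $B_{i,g}$, a vertex in any of the layers $t,\dots,t+k-1$ lies in $(1\pm O(\eta))r$ edges of time $t$. Two vertices lie in at most $r/D_0$ common edges.
\item The rejected edges have $\Delta=O(\sigma D)$. For each $i$, the union of the $B_{i,g}$ has $\Delta=O(D/I)$, and its edges of any one time have $\Delta=O(D/IM)$.
\end{enumerate}

\begin{claim}\label{cl:paths}
Each $B_{i,g}$ contains edge-disjoint paths starting in layer $1$ and coloured with $r$ colours, such that paths of the same colour are vertex-disjoint and the following hold. The paths use all but an $O(1/M)$ fraction of the edges starting with any given tuple, and of those ending with it. Each colour misses $O(n/M)$ vertices of $V\setminus X_i$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:paths}]
We grow the paths one time step at a time. A path that is not extended at some step is never extended again. The \emph{resources} are the edges of $B_{i,g}$ and the pairs (colour, vertex). Imagine continuing each growing path by a random walk that always takes a uniformly random edge starting with its last tuple. The \emph{load} of a resource belonging to a later time is the expected number of times it would be used. We keep all these loads in $[1-O(M\eta),1]$.

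At time $1$, each colour $c$ and edge $e$ of time $1$ give a hyperedge consisting of $e$ and the pairs $(c,v)$ for $v\in e$. Give it weight $(1-KM\eta)/r$, for a large constant $K=K(k)$. Start the walks from these weights. By (a), the mass on each edge changes by a factor $1\pm O(\eta)$ per step. Together with (b), this shows that every resource receives total mass in $[1-2KM\eta,1-\eta]$.

At a later time, a growing path $P$ of colour $c$ and an edge $f$ extending it by a vertex $v$ give the hyperedge $\{P,f,(c,v)\}$. Its weight is $1-\eta$ times the probability that the walk takes $f$. Any two members of such a hyperedge determine it.

In both cases, the weights satisfy the hypotheses of Lemma~\ref{lem:nibble}. For each later resource, let $\omega$ of a hyperedge be the probability that the walk from the extended path uses that resource. Then $\max\omega\le1/D_0$ and $\sum x\omega\ge1/2$. We also take the indicator functions of the hyperedges with a given colour, with a given starting tuple of the edge, and with a given ending tuple. The matching from Lemma~\ref{lem:nibble} tells us which paths to create or extend. At time $1$ it preserves the masses up to a factor $1\pm\eta$. At each later time it multiplies the loads by a factor in $[1-2\eta,1]$. So the loads stay in the required range. The indicator functions give the claim, since $M\eta\le1/M$.
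\end{proof}

Fix $i$, and consider the $Gr$ colours of all the $B_{i,g}$. Each has $O(n/M)$ paths. By the claim and (b), each vertex outside $X_i$ is missed by $O(Gr/M)$ colours. By the claim, (a) and (c), each tuple is the first or last tuple of $O(D/IM)$ paths.

Split $Z$ into three equal parts, and divide the first evenly among the indices $i$. Add $k-1$ variables at both ends of every path, and on both sides of every missed vertex. Each colour forms a pool with range $X_i$. This template is $O(D/IM)$-bounded, so Lemma~\ref{lem:embed} requires density
\[
O\bigl(\sigma^{-2k}\la^5D/IMn\bigr)=O\bigl(\sigma\la^5D/In\bigr),
\]
which is available. Each colour now consists of $O(n/M)$ disjoint paths that cover $V\setminus X_i$ and have their end tuples in $X_i$. Each $(k-1)$-set is such an end $O(D/I)$ times, since the ends lie in edges of the sprinkle just used.

Give each edge of the second part of $Z$ that lies inside $X_i$ to the index $i$ with probability $1/(2\sigma^kI)$, these events being disjoint for different $i$. Apply Lemma~\ref{lem:complete} on the vertex set $X_i$, with $\Delta=O(\sigma^{2-k}D/I)$, to join the paths of each colour cyclically through the rest of $X_i$. The required density is $O(\sigma^{1-k}\la^6D/In)$, and we have $\sigma^{-k}D/(6In\la^b)$. Every colour becomes an oriented Hamilton cycle.

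It remains to cover the rejected and unused edges of $B$. Each tuple starts or ends $O(\sigma D)$ of them, so each vertex lies in $O(\sigma Dn^{k-2})$. By $(\ast)$, they split into $O(\sigma\la^3Dn^{k-2})$ matchings, each on at most $n/\la^3$ vertices. Lemma~\ref{lem:complete} extends these to oriented Hamilton cycles in the third part of $Z$, as it requires only density $O(\sigma\la^9D/n)$.
\end{proof}

\subsection{Completing the proof}\label{sec:finish}

Take $a$ from Lemma~\ref{lem:absorber}, put $b=a+6$, and let $C$ be sufficiently large. Let $D=np$, and let $d$ and $\Gamma$ be as in Lemma~\ref{lem:gap}. Independently give each edge of $H$ a random orientation and one of the following classes.
\[
\begin{array}{c|c|c|c|c}
\text{class}&K_1,\dots,K_4&Y_1,\dots,Y_4,Z_1,Z_2&A_1,A_2&B_1,B_2\\\hline
\text{density}&\la^{10k+8}/n&p/\la^b&p/\la&(1/2-o(1))p
\end{array}
\]
Conditionally on all the other classes, a class of density $q$ contains a $q$-sprinkle off their union $\Phi$, and w.v.h.p.\ $\Delta(\Phi)\le2D$. We may therefore apply our lemmas to a class \emph{whenever the input is determined by the other classes}. Whenever a lemma provides an object, we take the first one in a fixed order, so that it depends only on the input and on that class.

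W.v.h.p.\ every union of classes has boundary of norm at most $\la\sqrt D$. Also, its degrees are within $\la\sqrt{\mu}$ of their common mean $\mu$. Let $K=K_1\cup\dots\cup K_4$. W.v.h.p.\ $\Delta(K)\le\sqrt D$, so adding or removing subgraphs of $K$ keeps boundaries of norm $O(\la\sqrt D)$.

\medskip\noindent{\bf The first regular subgraph.}
By Lemma~\ref{lem:degrees}, there are $L_3\subseteq K_3$ and $L_4\subseteq K_4$ such that
\[
W_3=Y_3\cup L_3\qquad\text{and}\qquad W_4=Y_4\cup Z_2\cup A_1\cup B_1\cup L_4
\]
are regular, with degrees divisible by $k$. Indeed, in each case we can aim for a multiple of $k$ about $2\la\sqrt d$ above the mean degree. Now $W_3$ is determined by classes other than $Y_4$, and $W_4$ by classes other than $Y_3$. By Lemma~\ref{lem:balance}, one reorientation of $Y_4$ changes the boundary by $-\partial W_3$, and one of $Y_3$ changes it by $-\partial W_4$. After both changes, $S=W_3\cup W_4$ is regular and balanced.

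\medskip\noindent{\bf The second regular subgraph.}
Let $v^*$ be the vertex of minimum degree, let $u^*$ be the first other vertex, and put $r=\lfloor\delta(H)/k\rfloor$. Let $H_1=Y_1\cup K_1$ and $H_2=H\setminus H_1$. Let $\ell\in\{0,\dots,k-1\}$ be the residue of $\deg_{H_1}v^*$ modulo $k$. The triple $(v^*,\delta(H),\ell)$ depends on all classes, but it has only polynomially many possible values. We treat it as fixed in each application of a lemma, and take a union bound.

Let $c$ be a multiple of $k$ that is within $k$ of the mean degree of $H_1$ minus $\Gamma/2$. Define
\[
x_{v^*}=0,\qquad x_v=\deg_{H_1}v-c+\ell\cdot\mathbf 1_{v=u^*}\quad(v\ne v^*),\qquad y_v=\deg_Hv-kr-x_v.
\]
Both sequences have sum divisible by $k$. Given the triple, $x$ is determined by $H_1$ and $y$ is determined by $H_2$. Since $b\ge6$, w.v.h.p.\ $\Gamma/3\le x_v\le2\Gamma/3$ for $v\ne v^*$. By Lemma~\ref{lem:gap}, a.a.s.\ $\Gamma/3\le y_v\le\la^2\sqrt d$ for $v\ne v^*$, while $0\le y_{v^*}<k$. So Lemma~\ref{lem:degrees} gives $J_1\subseteq K_2$ with degree sequence $x$, and $J_2\subseteq K_1$ with degree sequence $y$. The $k$-graph $H^*=H\setminus(J_1\cup J_2)$ is $kr$-regular, and it contains $S$.

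Fix a tuple $T$ avoiding $u^*$ and $v^*$, and let $w=\ell\,(v^*,T)-\ell\,(u^*,T)$, a formal combination of two oriented edges. With the original orientations, put
\[
W_1=H_1-J_1-w\qquad\text{and}\qquad W_2=H_2-S-J_2+w.
\]
All degrees of $W_1$ are divisible by $k$. The same holds for $W_2$, because $W_1+W_2=H^*\setminus S$. Given the triple, $W_1$ is determined by classes other than $Y_2$, and $W_2$ by classes other than $Y_1$. By Lemma~\ref{lem:balance}, we can reorient $Y_2$ to cancel $\partial W_1$, and $Y_1$ to cancel $\partial W_2$. Then $S'=H^*\setminus S$ is regular and balanced too.

\medskip\noindent{\bf The decomposition.}
Let
\[
X_1=Z_1\cup Y_1\cup Y_2\cup K\qquad\text{and}\qquad X_2=Z_2\cup Y_3\cup Y_4\cup K.
\]
W.v.h.p.\ $\Delta(X_i)\le8D/\la^b$, so Lemma~\ref{lem:absorber} gives an absorber $\cA_i\subseteq A_i$ for $X_i$. Since $\cA_i$ is regular and balanced, $B_i^*=(A_i\cup B_i)\setminus\cA_i$ w.v.h.p.\ satisfies the hypotheses of Lemma~\ref{lem:cover}. It is determined by $X_i$, $A_i$ and $B_i$, and hence by classes other than $Z_{3-i}$. So there is $Z'_{3-i}\subseteq Z_{3-i}$ such that $B_i^*\cup Z'_{3-i}$ decomposes into oriented Hamilton cycles.

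None of these edges has been reoriented. It follows that
\[
R_2=S\setminus(\cA_1\cup B_1^*\cup Z_2')\subseteq X_2\qquad\text{and}\qquad R_1=S'\setminus(\cA_2\cup B_2^*\cup Z_1')\subseteq X_1
\]
are regular and balanced. Therefore $\cA_1\cup R_1$ and $\cA_2\cup R_2$ decompose into Hamilton cycles. Together with $B_1^*\cup Z_2'$ and $B_2^*\cup Z_1'$, they partition $H^*$. As $H^*$ is $kr$-regular, we have found $r=\lfloor\delta(H)/k\rfloor$ edge-disjoint tight Hamilton cycles in $H$. \qed

\end{document}
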